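\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{ml}{Main Lemma}
\newtheorem*{pb}{Poincar\'e--Bendixson Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\mathrm{Diff}^{1}(S^2)}

\begin{document}

\title[Fixed points of nilpotent actions: a short proof]{A short proof of the fixed point theorem for discrete nilpotent group actions on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Druck, Fang and Firmo: a nilpotent group of diffeomorphisms of the $2$-sphere has a fixed point if its generators lie in a $C^1$ neighborhood of the identity that depends only on the nilpotency length, and it has two if it also has a finite nontrivial orbit. The proof rests on one induction, whose first case comes from the Poincar\'e--Bendixson Theorem. Bonatti's theorem on commuting diffeomorphisms is not assumed.
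\end{abstract}

\maketitle

\section{Introduction}

Every vector field on the sphere $S^2$ vanishes somewhere. Lima \cite{li} showed that commuting vector fields on $S^2$ have a zero in common, and Plante \cite{pl} extended this to actions of connected nilpotent Lie groups. The first discrete result is due to Bonatti \cite{bo}, who found a common fixed point for commuting diffeomorphisms $C^1$-close to the identity. Druck, Fang and Firmo \cite{dff} then passed from abelian to nilpotent groups. The purpose of this note is to give a simpler proof of their theorem.

\medskip

Put $G_{(0)}=G$ and $G_{(i+1)}=[G,G_{(i)}]$. The group $G$ has \emph{nilpotency length at most $k$} if $G_{(k)}$ is trivial. We write $\Fix(\cdot)$ for the set of common fixed points of a family of maps. We regard $S^2$ as the unit sphere of $\mathbb{R}^3$ and measure distances with the Euclidean norm. For a homeomorphism $f$ of $S^2$, let $\lambda(f)$ be the Lipschitz constant of $f-\Id:S^2\to\mathbb{R}^3$, and set
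$$\mathcal{V}_k=\{f\in\Diff \ ;\ \lambda(f)<2^{-k-4}\}, \qquad k\geq 1.$$
The Lipschitz constant of a $C^1$ map $S^2\to\mathbb{R}^3$ is at most $\pi/2$ times its $C^1$ norm. So the $\mathcal{V}_k$ form a decreasing sequence of open $C^1$ neighborhoods of the identity. They contain the neighborhoods of \cite{dff}, which are the $C^1$ balls of radius $5^{-k(k-1)/2}/60$.

\medskip

We prove the following statements.

\begin{thm}\label{one}
Let $G\subset\Diff$ have nilpotency length at most $k$ and be generated by finitely many elements of $\mathcal{V}_k$. Then $G$ has a fixed point.
\end{thm}

Since $S^2$ is compact and the sets $\Fix(f)$ are closed, this gives at once

\begin{corol}
Theorem \ref{one} remains true for an infinite set of generators.
\end{corol}

\begin{thm}\label{two}
Let $G$ be as in Theorem \ref{one}. If $G$ has only one fixed point, then this point belongs to the closure of every orbit. In particular, if $G$ has a finite orbit with more than one point, then it has at least two fixed points.
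\end{thm}

The proof in \cite{dff} starts from Bonatti's results on the abelian case. It uses recurrent orbits to produce simple closed curves, and runs a double induction on the nilpotency length and on the number of maps. Two changes shorten the argument.

First, we put the generators and their iterated commutators in a single list, which we call a tower. Deleting either of the last two terms of a tower leaves a tower. One induction on the length of the list therefore suffices, and the abelian case needs no separate treatment.

Second, we use arbitrary closed polygons that nearly follow an orbit, and prove that their winding function is not constant on the fixed point set. Such polygons exist by the pigeonhole principle. For one map $f$, the assertion follows from a look at the vector field $x\times f(x)$. Minimal sets, the extraction of simple curves and index computations along them are no longer needed. Apart from the basic properties of winding numbers, we quote only the Poincar\'e--Bendixson Theorem.

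\medskip

Several ideas below come from earlier work, although all the proofs are given here. Polygonal orbits, their disjointness (Lemma \ref{apart}) and the descent through nested regions are Bonatti's \cite{bo}. The use of iterated commutators of the generators is from \cite{dff}. Winding numbers of nearly periodic orbits around common fixed points, and the homotopy of Lemma \ref{homotopy}, were used in the plane by Firmo \cite{fi} and by Firmo, Rib\'on and Velasco \cite{frv}. The latter paper, which proves a planar analogue of Theorem \ref{one}, is also the source of the Lipschitz condition and works with successive cyclic central extensions. The monotonicity argument in Lemma \ref{base} is familiar from Le Calvez's theory of transverse foliations (see \cite{lt}); in our setting the foliation is given by a formula.

\medskip

Rib\'on \cite{ri}, extending work of Franks, Handel and Parwani \cite{fhp}, proved fixed point theorems for nilpotent groups of diffeomorphisms with no assumption of closeness to the identity. They imply Theorems \ref{one} and \ref{two} with a neighborhood independent of $k$, but they depend on Nielsen--Thurston theory. We do not recover that uniformity. On the other hand, our proof does not use differentiability, and applies to homeomorphisms with $\lambda(f)<2^{-k-4}$.

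\section{An algebraic proposition}

Call a homeomorphism $f$ of $S^2$ \emph{small} if $\lambda(f)\leq 1/8$. Given small maps $f_1,\ldots,f_n$, write
$$F_0=S^2 \quad\text{and}\quad F_i=\Fix(f_1,\ldots,f_i).$$
We say that $(f_1,\ldots,f_n)$ is a \emph{tower} if
$$f_if_j=f_jf_i \quad\text{on } F_{i-1} \quad\text{whenever } i<j.$$
Since the sets $F_i$ decrease, $f_i$ then commutes on $F_{i-1}$ with every term of the tower. Moreover
\begin{equation}\label{inv}
f_j(F_i)\subset F_i \quad\text{for all } i,j.
\end{equation}
This is trivial for $j\leq i$. For $l\leq i<j$ and $x\in F_i$ we have $f_lf_j(x)=f_jf_l(x)=f_j(x)$, which proves the other case. Finally, it is clear from the definition that initial segments of a tower are towers, and that so is $(f_1,\ldots,f_{n-2},f_n)$.

\begin{prop}\label{tower}
A group $G$ as in Theorem \ref{one} is generated by the terms of a tower.
\end{prop}

\begin{proof}
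Let $\mathcal{S}_0\subset\mathcal{V}_k$ be a finite set of generators, and put
$$\mathcal{S}_{m+1}=\{[a,b] \ ;\ a\in\mathcal{S}_0,\ b\in\mathcal{S}_m\}, \qquad N_m=\langle \mathcal{S}_m,\ldots,\mathcal{S}_{k}\rangle .$$
The group $N_k$ is trivial. If $N_{m+1}$ is normal in $G$, then the elements of $\mathcal{S}_m$ are central modulo $N_{m+1}$, because modulo $N_{m+1}$ they commute with the generators. Hence $N_m$ is normal too, and these conclusions hold for all $m<k$.

Let $f_1,\ldots,f_n$ list the elements of $\mathcal{S}_{k-1},\ldots,\mathcal{S}_0$, in this order. If $f_i$ comes from the block $\mathcal{S}_m$, then $(f_jf_i)^{-1}f_if_j$ belongs to $N_{m+1}$, which fixes every point of $F_{i-1}$. This is the required commutation.

It remains to see that the $f_i$ are small. The identities $fg-\Id=(f-\Id)\circ g+(g-\Id)$ and $f^{-1}-\Id=(\Id-f)\circ f^{-1}$ give, for $\lambda(f)<1$,
$$1+\lambda(fg)\leq(1+\lambda(f))(1+\lambda(g)), \qquad 1+\lambda(f^{\pm1})\leq(1-\lambda(f))^{-1}.$$
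An element of $\mathcal{S}_m$ is a product of $3\cdot2^m-2$ generators and inverses of generators. With $\ell=3\cdot 2^{k-1}$ and $\varepsilon=2^{-k-4}$ we get
$$1+\lambda(f_i)\leq(1-\varepsilon)^{-\ell}\leq(1-\ell\varepsilon)^{-1}=\tfrac{32}{29}<\tfrac98 . \qedhere$$
\end{proof}

\section{Polygonal loops}

Throughout this section $f$ and $g$ are small. Put $\varphi=f-\Id$ and $\delta_f(x)=\|\varphi(x)\|$. Since $\varphi$ is $\frac18$-Lipschitz,
\begin{equation}\label{far}
\|x-z\|\geq 8\,\delta_f(x) \quad\text{for all } x\in S^2 \text{ and } z\in\Fix(f).
\end{equation}
Also $\delta_f\leq1/4$. Indeed, if $\varphi(y)\neq 0$ and $x=\varphi(y)/\|\varphi(y)\|$, then $\langle x,\varphi(x)\rangle\leq0$, so $\delta_f(y)\leq\langle x,\varphi(y)-\varphi(x)\rangle\leq 2/8$.

An \emph{$f$-step} is an oriented minimal geodesic segment $[x,x']$ such that
$$\|x'-f(x)\|<\tfrac14\,\delta_f(x).$$
We call the left side its \emph{error}. For an $f$-step we have $\delta_f(x)>0$ and
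\begin{equation}\label{near}
\|y-x\|\leq\|x'-x\|<\tfrac54\,\delta_f(x) \quad\text{for all } y\in[x,x'].
\end{equation}
By \eqref{far}, an $f$-step contains no fixed point of $f$.

An \emph{$f$-loop} is a closed oriented polygon whose sides are $f$-steps. It may intersect itself in any way. It is \emph{based in} a set $K$ if its vertices lie in $K$.

\begin{lemma}\label{exist}
Let $K$ be a nonempty compact set with $f(K)\subset K$ and $K\cap\Fix(f)=\emptyset$. Then there are $f$-loops based in $K$ with arbitrarily small errors.
\end{lemma}

\begin{proof}
Let $0<\eta<\frac14\min_K\delta_f$ and $x\in K$. By compactness there are $0\leq a<b$ with $\|f^a(x)-f^b(x)\|<\eta$. Take $f^a(x),\ldots,f^{b-1}(x)$ as vertices.
\end{proof}

\begin{lemma}\label{apart}
Let $[x,x']$ be an $f$-step and $[y,y']$ a $g$-step, with $g(x)=x$ and $f(y)=y$. Then the distance between the two steps is at least $\frac12\|x-y\|>0$.
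\end{lemma}

\begin{proof}
By \eqref{far}, the positive numbers $\delta_f(x)$ and $\delta_g(y)$ are at most $\frac18\|x-y\|$. By \eqref{near}, the distance is at least $(1-\frac5{32}-\frac5{32})\|x-y\|$.
\end{proof}

A closed oriented polygon $P$ has a \emph{winding function} $w_P:S^2-P\to\mathbb{Z}$, defined up to an additive constant: it is the usual winding number, read in a stereographic chart. It is locally constant, takes finitely many values, and goes up by one for each strand of $P$ that is crossed from right to left. We have $w_P(z)\neq w_P(z')$ exactly when $P$ is not null-homotopic in $S^2-\{z,z'\}$.

We use the following classical result \cite[Chapter VII]{ha}.

\begin{pb}
For a locally Lipschitz vector field on the plane, the $\omega$-limit set of a bounded positive semi-orbit either contains a zero or is a periodic orbit. The interior of a periodic orbit contains a zero.
\end{pb}

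\begin{lemma}\label{base}
If $P$ is an $f$-loop, then $w_P$ takes at least two values on $\Fix(f)$.
\end{lemma}

\begin{proof}
Consider the Lipschitz tangent vector field
$$Y(y)=y\times f(y)=y\times\varphi(y).$$
Since $f(y)\neq-y$, its zeros are the fixed points of $f$. We first check that $Y$ points strictly to the left of each side $[x,x']$ of $P$. Let $y\in[x,x']$, let $\tau$ be the unit tangent to the side at $y$, and put $c=x'-x$. Then $\|c\|>\frac34\delta_f(x)$, so
$$\|\varphi(y)-c\|\leq\tfrac18\|y-x\|+\|f(x)-x'\|<\tfrac{13}{32}\,\delta_f(x)<\tfrac{13}{24}\,\|c\|.$$
Thus $\varphi(y)$ makes an angle less than $\pi/4$ with the chord $c$. So does $\tau$, because $\|c\|<5/16$. The left normal to the side is $y\times\tau$, and we obtain $\langle Y(y),y\times\tau\rangle=\langle\varphi(y),\tau\rangle>0$.

Consequently the trajectories of $Y$ cross every strand of $P$ from right to left. This is also true at a vertex, where $Y$ points to the left of both adjacent sides. So a trajectory meets $P$ only at isolated times, and at each of them $w_P$ jumps up. In particular $\max w_P>\min w_P$.

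Let $U$ be a component of $S^2-P$ on which $w_P$ is maximal. A positive semi-orbit starting in $U$ can never reach $P$, so its $\omega$-limit set $\Omega$ lies in $U\cup P$. A trajectory through a point of $P$ cannot be in $U$ both just before and just after that point. As $\Omega$ is invariant, it follows that $\Omega\subset U$.

Now project stereographically from a point of $P$ and apply the Poincar\'e--Bendixson Theorem. Either $\Omega$ contains a zero of $Y$, or $\Omega$ is a periodic orbit with a zero in its interior. That interior misses the connected set $P$, so it lies in $U$. In both cases $w_P$ attains its maximum on $\Fix(f)$. The same argument with $-Y$ shows that it attains its minimum there.
\end{proof}

\section{The main lemma}

\begin{ml}
Let $(f_1,\ldots,f_n)$ be a tower and let $P$ be an $f_n$-loop based in $F_{n-1}$. Then $w_P$ takes at least two values on $F_n$.
\end{ml}

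\begin{proof}
We use induction on $n$. The case $n=1$ is Lemma \ref{base}. For $n\geq2$ put $f=f_n$, $g=f_{n-1}$ and
$$A=F_{n-2}\cap\Fix(g), \qquad B=F_{n-2}\cap\Fix(f),$$
so that $A=F_{n-1}$ and $A\cap B=F_n$. The maps $f$ and $g$ send $F_{n-2}$ into itself and commute there. Hence $f(A)\subset A$ and $g(B)\subset B$.

By an \emph{$A$-loop} we mean an $f$-loop based in $A$. It misses $B$, and we call \emph{cells} of this loop the components of its complement that meet $B$. Symmetrically, a \emph{$B$-loop} is a $g$-loop based in $B$, and its cells are the components of its complement that meet $A$. The induction hypothesis, applied to the towers $(f_1,\ldots,f_{n-2},f)$ and $(f_1,\ldots,f_{n-2},g)$, says that every loop of either type has two cells on which its winding function takes different values. Since $P$ is an $A$-loop, it suffices to prove that
\begin{center}
\emph{every cell meets $A\cap B$.}
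\end{center}

Suppose that a cell $U_0$ of a loop $P_0$ misses $A\cap B$. The two types play symmetric roles, so let $P_0$ be an $A$-loop. The set $K=B\cap U_0$ is nonempty and contains no fixed point of $g$. It is compact, because $\partial U_0\subset P_0$ misses $B$. By Lemma \ref{apart}, no $g$-step starting in $K$ meets $P_0$, so all such steps lie in $U_0$. In particular $g(K)\subset K$, and Lemma \ref{exist} gives a $B$-loop $P_1\subset U_0$. The connected set $P_0$ lies in one component of $S^2-P_1$, so some cell $U_1$ of $P_1$ misses $P_0$. Then $U_1\cup P_1$ is connected and misses $P_0$, hence is contained in $U_0$.

The cell $U_1$ again misses $A\cap B$, so we may repeat. We obtain loops $P_i$ of alternating types, and cells $U_i$ of these loops, with
$$U_{i+1}\cup P_{i+1}\subset U_i \quad\text{for all } i\geq0.$$
Neither $U_0$ nor $P_0$ meets $A\cap B$. So the compact sets $A\cap\overline{U_0}$ and $B\cap\overline{U_0}$ are disjoint; let $2r>0$ be their distance. By Lemma \ref{apart}, the distance from $P_i$ to $P_{i+1}$ is at least $r$ for $i\geq1$. A minimal geodesic from a point of $U_m$ to a point of $P_0$ meets $P_m,\ldots,P_1$ in this order, so $(m-1)r\leq\pi$. This is false for large $m$.
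\end{proof}

\section{Proofs of Theorems \ref{one} and \ref{two}}

Fix a tower $(f_1,\ldots,f_n)$ generating $G$, as in Proposition \ref{tower}. Then $F_n=\Fix(G)$.

\begin{proof}[Proof of Theorem \ref{one}]
Suppose that $F_n=\emptyset$, and let $j\geq 1$ be the first index with $F_j=\emptyset$. By \eqref{inv} and Lemma \ref{exist} there is an $f_j$-loop based in $F_{j-1}$. The Main Lemma, applied to $(f_1,\ldots,f_j)$, gives $F_j\neq\emptyset$, a contradiction.
\end{proof}

For the second fixed point we need to move loops by the group. If $P$ is a polygon with vertices $x_i$ and $h$ is a map, let $P^h$ be the polygon with vertices $h(x_i)$.

\begin{lemma}\label{homotopy}
Let $f$ and $g$ be small, and suppose that $P$ and $P^g$ are $f$-loops. Then the closed curves $g(P)$ and $P^g$ are homotopic in $S^2-\Fix(f)$.
\end{lemma}

\begin{proof}
Let $y$ be a point of a side $[x,x']$ of $P$. Since $g$ is small, \eqref{near} gives
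$$\|g(y)-g(x)\|\leq\tfrac98\|x'-x\|\leq\tfrac97\|g(x')-g(x)\|<2\,\delta_f(g(x)).$$
So the arcs $g([x,x'])$ and $[g(x),g(x')]$ both lie in the disk of radius $2\delta_f(g(x))$ about $g(x)$. They have the same endpoints, and by \eqref{far} this disk misses $\Fix(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\Fix(G)=\{q\}$, and suppose that the closure of some orbit avoids $q$. Call a nonempty compact set \emph{admissible} if it avoids $q$ and each $f_i$ maps it into itself. Then $F_0$ contains an admissible set and $F_n$ does not. Choose $j$ such that $F_{j-1}$ contains an admissible set $K$ while $F_j$ contains none, and put $f=f_j$.

The set $K\cap F_j$ is empty, since otherwise it would be admissible by \eqref{inv}. Hence $d=\min_K\delta_f$ is positive. By \eqref{far} and \eqref{near}, the open disk $W$ of radius $d$ about $q$ misses every $f$-loop based in $K$.

By a \emph{word} we mean a composition of the maps $f_i$, without inverses. For $z\in F_j$, the closure of the set of images of $z$ under all words lies in $F_j$. It cannot be admissible, so it contains $q$. Since $F_j$ is compact, there is an integer $L$ such that each point of $F_j$ is sent into $W$ by a word of length at most $L$.

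By Lemma \ref{exist}, there is an $f$-loop $P$ based in $K$ with errors less than $(8/9)^L\,d/4$. Each $f_i$ maps $K$ into itself, commutes with $f$ on $K$ and is $\frac98$-Lipschitz, so it multiplies errors by at most $9/8$. Therefore $P^h$ is an $f$-loop based in $K$ for every word $h$ of length at most $L$.

The Main Lemma gives $z\in F_j$ with $w_P(z)\neq w_P(q)$, so $P$ is not null-homotopic in $S^2-\{z,q\}$. Choose a word $h$ of length at most $L$ with $h(z)\in W$. Its letters are homeomorphisms that fix $q$ and map $F_j\subset\Fix(f)$ into itself. Applying Lemma \ref{homotopy} one letter at a time, we find that $P^h$ is not null-homotopic in $S^2-\{h(z),q\}$. This is impossible, because $h(z)$ and $q$ lie in the connected set $W$, which misses $P^h$.

The last assertion of the theorem follows from the first and Theorem \ref{one}, since a finite orbit with more than one point is closed and contains no fixed point.
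\end{proof}

\begin{remark}
The second fixed point need not be enclosed by a loop through the given finite orbit. Let $g$ be the rotation by $2\pi/N$ about the polar axis. Let $f$ commute with $g$, be supported in $N$ small disjoint disks centered on the equator and permuted by $g$, and be a rotation by $2\pi/M$ near each center. For large $N$ and $M$, both maps can be taken as $C^1$-close to the identity as we wish. A point close to a center, and distinct from it, has a finite orbit under $\langle f,g\rangle$. Its $f$-orbit spans a small polygon that encloses no fixed point of $g$. So the hypothesis on the vertices in the Main Lemma cannot be dropped. The example also shows that the localization asserted in Theorem 6.2 of the 2001 preprint of \cite{dff}, from which the second fixed point is deduced there, fails as stated.
\end{remark}

\end{document}
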